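\documentclass[a4paper,10pt,twoside]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lo}{length}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ra}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
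\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\title{\textbf{N\'eron's pairing, the Albanese map \\ and duality on arbitrary models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X_K$ be a proper, geometrically normal and geometrically connected scheme over the fraction field of a discrete valuation ring $R$. For $R$ complete with algebraically closed residue field, P\'epin computed N\'eron's pairing on semi-factorial models of $X_K$ and bounded its denominators. For an abelian variety, he also showed that Grothendieck's duality, now a theorem of Suzuki, describes the divisors which have a numerically trivial extension to a semi-factorial compactification of the N\'eron model.

We treat every such $X_K$, every $R$ and every normal model. Modulo $\bbZ$, N\'eron's pairing is, up to sign, the pull-back of Grothendieck's pairing by the Albanese map. The extension problem is governed by the subgroup of N\'eron components of the Albanese variety which are reached by $0$-cycles. In P\'epin's setting this gives the exact denominators, and we prove that every subgroup of the component group of every abelian variety occurs, in each dimension at least two. We also answer a question of Bosch and Lorenzini: the intersection matrix computes Grothendieck's pairing for the Jacobian of a curve of any index.
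\end{abstract}

\tableofcontents

\section{Introduction}

Fix a discrete valuation ring $R$, with fraction field $K$ and residue field $k$. Let $X_K$ be a proper, geometrically normal and geometrically connected $K$-scheme of positive dimension. We write $Z_0^0(X_K)$ for its group of $0$-cycles of degree zero and $\Div^0(X_K)$ for its group of algebraically trivial divisors. N\'eron's local symbol \cite{N} is a rational number
$$\lan c\ ,\ D\ran,$$
defined for $c\in Z_0^0(X_K)$ and $D\in\Div^0(X_K)$ whose supports do not meet. Its class modulo $\bbZ$ is an obstruction to extending $D$ to a model of $X_K$ in a numerically trivial way. Our purpose is to determine this obstruction. Let $A_K$ and $A_K'$ be the Albanese and Picard varieties of $X_K$, with N\'eron models $A$, $A'$ and component groups $\Phi_A$, $\Phi_{A'}$.

Consider first an abelian variety $X_K=A_K$, and cycles supported by rational points. N\'eron expressed his symbol by intersection multiplicities on $A$ (\cite{N} III 4.1). Bosch and Lorenzini (\cite{BL} 4.4) identified its class modulo $\bbZ$ with the opposite of Grothendieck's pairing
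$$\lan\ ,\ \ran_{\Gr}:\Phi_A\times\Phi_{A'}\ra\bbQ/\bbZ .$$
For perfect $k$ the latter is a perfect duality. This was conjectured in \cite{SGA7} IX 1.3, and the proof was completed by Suzuki \cite{Su}. For a curve, Gross \cite{G} and Hriljac \cite{H} computed the symbol on a proper regular model.

Now assume $R$ complete and $k$ algebraically closed. P\'epin \cite{P2} computed the symbol on the proper normal semi-factorial models of any $X_K$. He deduced that its denominators divide the exponent of $\Phi_{A'}$. For an abelian variety he proved a duality theorem (\emph{loc. cit.} 3.4) which, together with \cite{Su}, reads as follows: $D$ extends to a $\tau$-trivial $\bbQ$-divisor on a semi-factorial compactification of $A$ if and only if its class $(D)$ lies in $(A')^0(R)$.

In section \ref{s2}, we make no assumption on $R$. We prove the congruence
$$\lan c\ ,\ D\ran\equiv-\lan \alb(c)\ ,\ (D)\ran_{\Gr}\mod\bbZ$$
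for every $X_K$, with or without rational points, and for all cycles, including inseparable ones (Theorem \ref{cong}). We then show that $D$ has an essentially unique extension with rational coefficients to any normal model $X$, which computes the symbol on the regular locus (Theorem \ref{inter}). The model need be neither proper nor semi-factorial.

In section \ref{s3}, we extend the duality theorem from abelian varieties to all $X_K$, and to all residue fields. The $0$-cycles on the regular locus of $X$ define a subgroup $H(X)\subseteq\Phi_A$. The class of $D$ is orthogonal to $H(X)$ exactly when the above extension can be chosen with denominators dividing the geometric multiplicities of the components of $X_k$ (Theorem \ref{dual}). In P\'epin's setting, the group $E(X)$ of classes which extend to $\tau$-trivial $\bbQ$-divisors therefore sits in an exact sequence
$$0\ra (A')^0(R)\ra E(X)\ra\Hom(\Phi_A/H(X),\bbQ/\bbZ)\ra0,$$
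and we obtain the exact denominators of the symbol (Corollary \ref{exact}). The last term vanishes for compactified N\'eron models and for regular models of curves, and one might expect it to vanish for all proper regular models. In fact it is subject to no constraint: every pair $(A_K,H)$ with $H\subseteq\Phi_A$ comes from a proper regular model of a smooth projective surface with a rational point (Theorem \ref{real}).

In section \ref{s4}, we express Grothendieck's pairing by the intersection matrix of a projective regular model of any dimension. For a curve with a rational point, this formula is \cite{BL} 4.6, and Bosch and Lorenzini asked whether the point is needed (\emph{loc. cit.} 4.9). After a partial answer by Lorenzini (\cite{Lor} 3.4), P\'epin proved the formula multiplied by the index of the curve (\cite{P2} 4.1). We prove it without this factor (Corollary \ref{jac}).

\section{N\'eron's pairing and the Albanese map}\label{s2}

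\textbf{In this section the discrete valuation ring $R$ is arbitrary.} Let $\pi$ be a uniformizer and $v$ the valuation with $v(\pi)=1$. An \emph{extension} of $R$ is a discrete valuation ring dominating $R$; its valuation is normalized so as to extend $v$. We also extend $v$ to an algebraic closure $\ov K$. The completion of the strict henselization of $R$ is denoted by $\breve R$. N\'eron models commute with the base change to $\breve R$, and component groups are always the geometric ones.

We keep the notation $X_K$, and put $d=\dim X_K\geq 1$. The scheme $A_K'=\Pic^0_{X_K/K,\red}$ is an abelian variety (\cite{FGA} 3.2), and $A_K$ is by definition its dual. Divisors are Cartier divisors. On a proper scheme over $K$ or $R$, a divisor is \emph{algebraically trivial} (resp. \emph{$\tau$-trivial}) if on each fiber its class (resp. a nonzero multiple of its class) lies in $\Pic^0$. Such divisors form the group $\Div^0$ (resp. $\Div^\tau$). Grothendieck's pairing of two points means the pairing of their components.

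\subsection{The valuation of the Poincar\'e biextension}

We recall the description of N\'eron's symbol due to Mazur and Tate \cite{MT}, in a form based on the following standard fact.

\begin{Lem}\label{rig}
Let $G$ be a smooth $R$-group scheme of finite type with connected fibers. Let $U$ be a flat, noetherian, normal and integral $R$-scheme which is regular at the points of $U_k$. Any invertible sheaf on $U_K\times G_K$, rigidified along $U_K\times0$, has a rigidified invertible extension to $U\times G$. The extension is unique if $U$ is the spectrum of an extension of $R$.
\end{Lem}

\begin{proof}
Represent the sheaf by a divisor. Its closure in the normal scheme $U\times G$ is locally principal, because $U\times G$ is regular along its special fiber. This gives an extension. To rigidify it, tensor with the inverse of the pull-back of its restriction to $U\times 0$. In the last case, the closed fiber of $U\times G\ra U$ is integral. Two extensions differ by a multiple of it, and the rigidification forces this multiple to be zero.
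\end{proof}

Let $\cP$ be the birigidified Poincar\'e sheaf on $A_K\times A_K'$. We write $\cP_a$ and $\cP_{a'}$ for its restrictions to $a\times A_K'$ and $A_K\times a'$, and $\cP(a,a')$ for its fiber at $(a,a')$. It carries the two compatible laws of a biextension:
$$\cP(a,a')\otimes\cP(b,a')\simeq\cP(a+b,a'),\qquad \cP(a,a')\otimes\cP(a,b')\simeq\cP(a,a'+b').$$

For $a\in A_K(K)$ and $a'\in(A')^0(R)$, the rigidified extension of $\cP_a$ to $(A')^0$ defines a lattice in the line $\cP(a,a')$. Let $\psi(z)\in\bbZ$ be the order of a nonzero vector $z$ with respect to this lattice. By uniqueness in Lemma \ref{rig}, applied to $(A')^0$ and to $(A')^0\times(A')^0$, the function $\psi$ is additive for both laws. For arbitrary $a'\in A_K'(K)$, choose $n\geq1$ with $na'\in(A')^0(R)$ and put $\psi(z)=\psi(z^{\otimes n})/n$, using the second law. Then $\psi$ is still additive for both laws, $\psi(\lambda z)=v(\lambda)+\psi(z)$ for $\lambda\in K^\times$, and $\psi=v$ on the trivialized lines $\cP(0,a')$ and $\cP(a,0)$.

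Let $R'$ be an extension of $R$, with fraction field $K'$. The group $(A')^0\otimes R'$ maps to the identity component of the N\'eron model over $R'$. So uniqueness in Lemma \ref{rig} gives the following property.
\begin{quote}
$(*)$ For $a\in A_K(K')$ and $a'\in(A')^0(R)$, the function $\psi$ on $\cP(a,a')$, formed over $R'$, vanishes on the generators of the lattice defined by the rigidified extension of $\cP_a$ to $(A')^0\otimes R'$.
\end{quote}
In particular $\psi$ is unchanged by extension of $R$, and it is defined over $\ov K$. For the same reason, if $h$ is a homomorphism of abelian varieties with dual $h'$, the canonical isomorphism $(h\times1)^*\cP\simeq(1\times h')^*\cP$ preserves $\psi$.

\paragraph{N\'eron's pairing.}
A point $y\in X_K(\ov K)$ determines the Albanese morphism $f_y:X_{\ov K}\ra A_{\ov K}$. It sends $y$ to $0$, and $(f_y\times1)^*\cP$ is a \emph{universal sheaf}, that is, it represents the inclusion of $A'_{\ov K}$ in the Picard scheme. For $D\in\Div^0(X_K)$ of class $a'=(D)$, choose a rational section $\sigma$ of $f_y^*\cP_{a'}$ with divisor $D_{\ov K}$. If $c\in Z_0^0(X_K)$ is disjoint from $D$ and $c_{\ov K}=\sum_jn_j[x_j]$, set
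\begin{equation}\label{def}
\lan c\ ,\ D\ran=\sum_jn_j\,\psi(\sigma(x_j)).
\end{equation}
Proposition \ref{norm} below shows that this depends on no choice. On an abelian variety it is N\'eron's symbol, by \cite{MT} (1.5) and (2.3). It is therefore N\'eron's symbol on any smooth projective $X_K$, since the latter is obtained by pull-back from the Albanese variety (\cite{La}, chapter 11, \S3).

The pairing is bilinear, so it extends uniquely to $\Div^\tau(X_K)$. It is unchanged by extension of $R$. It also satisfies $\lan c,\varphi^*D\ran=\lan\varphi_*c,D\ran$ for a morphism $\varphi$, because $f_{\varphi(y)}\circ\varphi=h\circ f_y$ with $h$ dual to $\varphi^*$.

We shall use the following result, which is valid for any residue field and fixes our sign convention.

\begin{Th}[\cite{BL} 4.4]\label{BL}
Let $a\in A_K(K)$, and let $D\in\Div^0(A_K)$ have support disjoint from $0$ and $a$. Then $\lan [a]-[0],D\ran\equiv-\lan a,(D)\ran_{\Gr}$ modulo $\bbZ$.
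\end{Th}

The left-hand side is the value of $\psi$ on one $K$-rational vector of $\cP(a,(D))$. Any other nonzero one differs from it by an element of $K^\times$. Hence
\begin{equation}\label{psiGr}
\psi(z)\equiv-\lan a\ ,\ a'\ran_{\Gr}\mod\bbZ
\end{equation}
for all $a\in A_K(K)$, $a'\in A_K'(K)$ and all nonzero $K$-rational $z\in\cP(a,a')$.

\subsection{Comparison with Grothendieck's pairing}

\begin{Th}\label{cong}
Let $c\in Z_0^0(X_K)$, with $c_{\ov K}=\sum_jn_j[x_j]$. The point $\alb(c)=\sum_jn_jf_y(x_j)$ is independent of $y$ and belongs to $A_K(K)$. For every $D\in\Div^0(X_K)$ disjoint from $c$,
$$\lan c\ ,\ D\ran\equiv-\lan\alb(c)\ ,\ (D)\ran_{\Gr}\mod\bbZ.$$
\end{Th}

For $X_K=A_K$ this is essentially \cite{P2} 3.7 combined with Theorem \ref{BL}. In general one cannot simply pass to a field over which the $x_j$ are rational: if its ramification index is $e$, this only gives a congruence modulo $\frac1e\bbZ$. We show instead that (\ref{def}) is the value of $\psi$ on a single $K$-rational vector. The tool is Deligne's norm construction. For curves, Proposition \ref{norm} is a form of the known comparison between the Deligne pairing and the Poincar\'e biextension; see \cite{MB} and \cite{BHJ} 2.5.

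Write $c=\sum_xn_x[x]$, a sum over closed points. For a $K$-scheme $T$ and an invertible sheaf $\cM$ on $X_K\times T$, define an invertible sheaf on $T$ by
$$\cM(c)=\bigotimes_xN_{x\times T/T}(\cM|_{x\times T})^{\otimes n_x}.$$
This is functorial in $\cM$, and compatible with tensor products and with base change in $T$. Since $\deg c=0$, a unit of $T$ acting on $\cM$ acts trivially on $\cM(c)$. Likewise, twisting $\cM$ by an invertible sheaf from $T$ does not change $\cM(c)$.

If $T$ is a $\ov K$-scheme, then canonically
$$\cM(c)=\bigotimes_j(\cM|_{x_j\times T})^{\otimes n_j},$$
and norms of sections correspond to products of their values. Indeed, a composition series of $K(x)\otimes_K\ov K$ makes multiplication by any function on $x\times T$ triangular. So the norm of the function is the product of its values at the geometric points, counted with multiplicities. Apply this to transition functions.

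\begin{Prop}\label{norm}
The point $\alb(c)$ is independent of $y$ and $K$-rational. Let $\cL$ be an invertible sheaf on $X_K$ of class $a'\in A_K'(K)$. An isomorphism $\cL_{\ov K}\simeq f_y^*\cP_{a'}$ and the first law of $\cP$ give an isomorphism
$$\cL(c)\otimes\ov K\simeq\bigotimes_j\cP(f_y(x_j),a')^{\otimes n_j}\simeq\cP(\alb(c),a')\otimes\ov K.$$
It is independent of the choices, and it descends to an isomorphism of $K$-lines
$$\iota_c:\cL(c)\xrightarrow{\ \sim\ }\cP(\alb(c),a').$$
\end{Prop}

\begin{proof}
Let $L\subseteq\ov K$ be an extension of $K$ with $X_K(L)\neq\emptyset$, and let $\cM$ be a universal sheaf on $X_L\times A_L'$. The restriction of $\cM$ to $X_L\times0$ is trivial, and two trivializations differ by a scalar. So $\cM(c)$ is canonically rigidified at $0$. It is algebraically trivial, because the sheaves $\cM|_{x_j\times A'_{\ov K}}$ are algebraically equivalent to each other and $\sum n_j=0$. Thus there is a unique $a\in A_K(L)$, with a unique rigidified isomorphism $\cM(c)\simeq\cP_a$.

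Choose an isomorphism $\cL_L\simeq\cM|_{X_L\times a'}$. Taking fibers at $a'$, we get
$$\iota:\cL(c)\otimes L\xrightarrow{\ \sim\ }\cP(a,a').$$
The isomorphism we chose is unique up to a scalar, which does not affect $\iota$. Any other universal sheaf is a twist of $\cM$ by a sheaf from $A_L'$, so the pair $(a,\iota)$ does not depend on $\cM$ either. Its formation therefore commutes with extensions and with $K$-automorphisms of $L$.

As $X_K$ is generically smooth, we can take $L/K$ finite Galois. Then $(a,\iota)$ descends to $K$. On the other hand, we can take $L=\ov K$ and $\cM=(f_y\times1)^*\cP$. The first law is then a rigidified isomorphism from $\cM(c)=\bigotimes_j\cP_{f_y(x_j)}^{\otimes n_j}$ to $\cP_{\sum n_jf_y(x_j)}$. So $(a,\iota)$ is the pair in the statement.
\end{proof}

Put $\psi_c=\psi\circ\iota_c$. The proposition holds over any field, so $\psi_c$ is defined for every algebraically trivial sheaf on $X_{\ov K}$. It is invariant under isomorphisms of sheaves. It is additive under tensor products, by the second law. For nonzero vectors $\ell_j$ in the fibers of $f_y^*\cP_{a'}$ at the points $x_j$, the first law gives
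\begin{equation}\label{sum}
\psi_c\Big(\bigotimes_j\ell_j^{\otimes n_j}\Big)=\sum_jn_j\psi(\ell_j).
\end{equation}

\begin{proof}[Proof of Theorem \ref{cong}]
Let $\cL$ be an invertible sheaf on $X_K$ of class $a'\in A_K'(K)$. Proposition \ref{norm} and (\ref{psiGr}) show that
\begin{equation}\label{line}
\psi_c(\ell)\equiv-\lan\alb(c)\ ,\ a'\ran_{\Gr}\mod\bbZ\qquad\text{for all nonzero }\ell\in\cL(c).
\end{equation}
Take $\cL=\cO(D)$. The norms of its canonical section give a nonzero vector $1_D(c)\in\cL(c)$, and $\lan c,D\ran=\psi_c(1_D(c))$ by (\ref{def}) and (\ref{sum}).
\end{proof}

\subsection{Intersection multiplicities on normal models}\label{models}

A \emph{model} of $X_K$ is a flat separated $R$-scheme of finite type, with generic fiber $X_K$ and nonempty special fiber. Let $X$ be a normal model, and write $X_k=\sum_{i=1}^\nu m_i\Gamma_i$ as a cycle. The \emph{geometric multiplicity} $e_i$ of $\Gamma_i$ is the length of $\Gamma_i\otimes_k\ov k$ at a generic point. It is $1$ when $k$ is perfect.

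Let $U$ be the union of $X_K$ and of the regular points of $X$ lying in $X_k$. It contains the generic points of the $\Gamma_i$. It is open, since regularity at points of $X_k$ is unchanged when $R$ is replaced by its completion, which is excellent. The closure $\ov D$ of a divisor $D$ of $X_K$ restricts to a divisor on $U$, and so do the $\Gamma_i$. Let $Z_0(U)$ be the group generated by the closed points of $X_K$ whose closure in $U$ is finite over $R$, and let $Z_0^0(U)$ be its degree zero part.

The same definitions apply to $\breve U=U\otimes\breve R$, which is regular along its special fiber. The components of $\breve U_k$ above $\Gamma_i$ have the same invariants $m_i$ and $e_i$ as $\Gamma_i$.

\paragraph{Lattices and intersection numbers.}
Let $\cL$ be an invertible sheaf on $U$ and let $c\in Z_0(U)$. Taking norms from the closures of the points of $c$ gives a lattice in $\cL_K(c)$. Let $\ord_\cL$ be the associated order function. For a divisor $\Delta$ on $U$ with $\Delta_K$ disjoint from $c$, the intersection number, counted with degrees over $k$, is
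$$(\ov c.\Delta)=\ord_{\cO(\Delta)}\big(1_{\Delta_K}(c)\big)=\sum_xn_x\,v\big(N_{K(x)/K}\,g_x(x)\big).$$
Here $g_x$ is an equation of the restriction of $\Delta$ to the semi-local scheme $\ov x$. The same formula applies to all $0$-cycles on a proper model, and it is unchanged by extension of $R$. We put
$$\mu(c)=\big((\ov c.\Gamma_i)\big)_i\in\bbZ^\nu,\qquad\text{so that}\qquad \deg c=\sum_im_i\mu_i(c).$$

\begin{Def}
A \emph{N\'eron extension} of $D\in\Div^\tau(X_K)$ to $X$ is a cycle $\ov D+V$, with $V=\sum_iq_i\Gamma_i$ and $q_i\in\bbQ$, such that
$$\lan c\ ,\ D\ran=(\ov c.\ov D)+(\ov c.V)$$
for all $c\in Z_0^0(\breve U)$ disjoint from $D$.
\end{Def}

\begin{Th}\label{inter}
Let $X$ be a normal model of $X_K$ and let $D\in\Div^\tau(X_K)$.
\begin{enumerate}
\item The divisor $D$ has a N\'eron extension $\ov D+V$, unique up to a rational multiple of $X_k$. If $D\in\Div^0(X_K)$, then for all $c\in Z_0^0(\breve U)$, disjoint from $D$ or not,
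$$\lan\alb(c)\ ,\ (D)\ran_{\Gr}\equiv-(\ov c.V)\mod\bbZ.$$
\item Suppose that $X$ is proper and that $nD$ extends to $\Delta\in\Div^\tau(X)$, with $n\geq1$. Then $\frac1n\Delta$ is a N\'eron extension, and $\lan c,D\ran=\frac1n(\ov c.\Delta)$ for all $c\in Z_0^0(X_K)$ disjoint from $D$.
\item Suppose that $X$ is proper. After one normalized blowing-up of $X$ centered outside $U$, every element of $\Div^\tau(X_K)$ has a nonzero multiple which extends to a $\tau$-trivial divisor.
\end{enumerate}
\end{Th}

Call a proper normal model \emph{admissible} if it has the extension property in 3. Thus proper regular models are admissible. When $R$ is complete and $k$ is algebraically closed, so are the proper normal models which are \emph{semi-factorial}, meaning that $\Pic(X)\ra\Pic(X_K)$ is surjective (\cite{P1} 3.11). In that case, assertion 2 is P\'epin's comparison theorem (\cite{P2} 2.3). The principle behind it is also familiar from the theory of canonical metrics \cite{Gu}.

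We need to know which vectors $\mu(c)$ occur. The existence part of the next lemma is in essence \cite{R} 7.1.2.

\begin{Lem}\label{multi}
Assume $R=\breve R$. Then $\mu(Z_0(U))=\bigoplus_ie_i\bbZ$. Every element of this group comes from a cycle avoiding any given closed subset $F\subsetneq X_K$.
\end{Lem}

\begin{proof}
Fix $i$ and put $\Gamma=\Gamma_i\cap U$. This scheme is Cohen--Macaulay. Let $B$ be the local ring of $\Gamma\times\bbA^s$ at a closed point, and let $\mathbf g$ be a system of parameters of $B$. As $k$ is separably closed, $\ov B=B\otimes_k\ov k$ is a Cohen--Macaulay local ring. It has a single minimal prime, at which its length is $e_i$. The associativity formula for Hilbert--Samuel multiplicities gives
\begin{equation}\label{HS}
\dim_kB/(\mathbf g)=e(\mathbf g;\ov B)=e_i\cdot e(\mathbf g;\ov B_{\red}).
\end{equation}

Let $[x]\in Z_0(U)$ specialize into $\Gamma$, and let $\gamma$ be a local equation of $\Gamma$. The valuation ring $R'$ of $K(x)$ is finite over $R$. So $\Spec R'\ra U$ lifts to a closed immersion into some $U\times\bbA^s$. Both schemes are regular at the closed point. Hence the ideal is generated by a regular sequence $\mathbf g$, which is a system of parameters on $\Gamma\times\bbA^s$. Then $\mu_i([x])=\lo_R(R'/\gamma R')$ is divisible by $e_i$, by (\ref{HS}).

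Conversely, choose an affine open $U_0\subseteq U$ which meets $\Gamma$, but meets neither the other components nor the closure of $F$. Choose $g_1,\ldots,g_d\in\cO(U_0)$ whose differentials form a basis at the generic point of $(\Gamma\otimes\ov k)_{\red}$. They define an \'etale map from a dense open subset of this variety to $\bbA^d_{\ov k}$. The image contains a $k$-point, because $k$ is infinite. After subtracting constants from the $g_j$, we may assume that this point is the origin. Let $z\in\Gamma\cap U_0$ be the image of a point of the \'etale locus above it. By (\ref{HS}), $\dim_k\cO_{\Gamma,z}/(\mathbf g)=e_i$.

The sequence $(\mathbf g,\pi)$ is a system of parameters of the regular ring $\cO_{U,z}$. So $C=\cO_{U,z}/(\mathbf g)$ is flat over $R$. It is finite over $R$, because $R$ is henselian. The $0$-cycle $c$ of $\Spec(C\otimes K)$ lies in $Z_0(U)$ and avoids $F$. It satisfies $\mu_i(c)=\lo_R(C/\gamma C)=e_i$, and $\mu_j(c)=0$ for $j\neq i$.
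\end{proof}

\begin{proof}[Proof of Theorem \ref{inter}]\mbox{}

\underline{Existence of a N\'eron extension.}

Choose a closed point of $X_K$ which is separable over $K$, with geometric points $y_1,\ldots,y_m$. The morphism $f=f_{y_1}+\cdots+f_{y_m}$ descends to $f:X_K\ra A_K$. Let $\cM$ be a rigidified extension of $(f\times1)^*\cP$ to $U\times(A')^0$, as in Lemma \ref{rig}.

Choose $n_0\geq1$ such that the class $a'$ of $n_0D$ lies in $(A')^0(R)$, and put $n=mn_0$. Let $\cL$ be the restriction of $\cM$ to $U\times a'$. Over $\ov K$, the first law gives
$$\cL_{\ov K}=f^*\cP_{a'}=\bigotimes_{s=1}^mf_{y_s}^*\cP_{a'}.$$
So $\cL_K$ has class $ma'$, and $\cL\simeq\cO(\Delta)$ for a divisor $\Delta$ on $U$ with $\Delta_K=nD$. Write $\Delta=n(\ov D+V)$.

We claim that $\psi_c=\ord_\cL$ on $\cL_K(c)$, for every $c\in Z_0^0(U)$. Choose a generator of $\cL$ on the closure of each point of $c$, and let $\ell_j\in\cP(f(x_j),a')$ be its value at the geometric point $x_j$. This point extends to an $R'$-point of $U$ for some extension $R'\subset\ov K$. The pull-back of $\cM$ by it is the rigidified extension of $\cP_{f(x_j)}$ to $(A')^0\otimes R'$. So $\psi(\ell_j)=0$ by $(*)$. Write $\ell_j=\bigotimes_s\ell_{sj}$, with $\ell_{sj}\in\cP(f_{y_s}(x_j),a')$. By additivity of $\psi_c$ and (\ref{sum}),
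$$\psi_c\Big(\bigotimes_j\ell_j^{\otimes n_j}\Big)=\sum_s\sum_jn_j\psi(\ell_{sj})=\sum_jn_j\psi(\ell_j)=0.$$
The vector on the left generates the lattice, which proves the claim. The construction commutes with base change to $\breve R$, so the claim also holds for $c\in Z_0^0(\breve U)$.

If $c$ is disjoint from $D$, apply the claim to $1_{nD}(c)$. We get $n\lan c,D\ran=(\ov c.\Delta)$, so $\ov D+V$ is a N\'eron extension. If $D\in\Div^0(X_K)$ and $c$ is arbitrary, let $\ell$ generate the lattice defined by $\cO(\ov D)$. Then
$$n\psi_c(\ell)=\ord_\cL(\ell^{\otimes n})=n(\ov c.V),$$
and (\ref{line}) gives the congruence in 1.

\underline{Uniqueness.}

Let $\sum w_i\Gamma_i$ be the difference of two N\'eron extensions. We may assume $R=\breve R$. By Lemma \ref{multi}, $\sum w_ie_ir_i=0$ for all $r\in\bbZ^\nu$ with $\sum m_ie_ir_i=0$. So $(w_i)$ is proportional to $(m_i)$. Conversely, adding a multiple of $X_k$ does not change $(\ov c.V)$ when $\deg c=0$.

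\underline{Proof of 3.}

We use \cite{P1} 2.1. It says that an invertible sheaf on a smooth $X$-scheme of finite type, given above a schematically dense open $U\subseteq X$, extends to an invertible sheaf after a blowing-up of $X$ centered outside $U$. Apply this to $\cM$, which does not depend on $D$. The normalization $X'$ of the blowing-up is finite over it (\emph{loc. cit.}, end of the proof of 2.6). We obtain a rigidified extension of $\cM$ to $X'\times(A')^0$. As $(A')^0$ has connected fibers, its restriction to $X'\times a'$ is algebraically trivial, and it extends $\cO(nD)$.

\underline{Proof of 2.}

We show that $\lan c,\Delta_K\ran=(\ov c.\Delta)$ for every $\tau$-trivial divisor $\Delta$ on any proper model, normal or not. Applied over $R$ and over $\breve R$, this gives 2.

Both sides are unchanged by extension of $R$ and are linear in $c$. So we may assume that $R$ is complete and that $c=[x]-[y]$, with $x$ and $y$ rational. Two points of $X_{\ov K}$ lie on an integral curve. After a further finite extension, $x$ and $y$ thus come from rational points of a smooth projective geometrically connected curve mapping to $X_K$. By resolution of excellent surfaces, this curve has a proper regular model mapping to $X$. By functoriality, we may assume that $X$ is this model.

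The preceding steps then give a $\tau$-trivial divisor $\Delta'$ on $X=U$, with $\Delta'_K=n'\Delta_K$ and $n'\lan c,\Delta_K\ran=(\ov c.\Delta')$. The vertical divisor $\Delta'-n'\Delta$ has degree zero on each component of $X_k$. So it is a rational multiple of $X_k$ (\cite{BLR} 9.5/10), and its intersection with $\ov c$ is zero.
\end{proof}

\section{Duality and algebraic equivalence for models of arbitrary varieties}\label{s3}

\subsection{The duality theorem}

Keep the notation of subsection \ref{models}, with $R$ arbitrary. Define subgroups
$$H(X)\subseteq H(X_K)\subseteq\Phi_A$$
as the images under $\alb$ of $Z_0^0(\breve U)$ and of $Z_0^0(X_K\otimes_R\breve R)$ respectively. They are equal if $X$ is proper and regular. As in \cite{P2}, a \emph{$\tau$-trivial $\bbQ$-divisor} on a proper normal model is a cycle of codimension one \emph{with integer coefficients}, some nonzero multiple of which is a $\tau$-trivial divisor.

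\begin{Th}\label{dual}
Let $R$ be any discrete valuation ring, $X$ any normal model of $X_K$, and $D\in\Div^\tau(X_K)$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $D$ has a N\'eron extension $\ov D+\sum q_i\Gamma_i$ with $e_iq_i\in\bbZ$ for all $i$;
\item[(b)] $\lan c,D\ran\in\bbZ$ for all $c\in Z_0^0(\breve U)$ disjoint from $D$.
\end{enumerate}
If $D\in\Div^0(X_K)$, they are equivalent to:
\begin{enumerate}
\item[(c)] the image of $(D)$ in $\Phi_{A'}$ is orthogonal to $H(X)$ for Grothendieck's pairing.
\end{enumerate}
If $X$ is admissible and all $e_i$ are $1$ (as is the case for perfect $k$), they are equivalent to:
\begin{enumerate}
\item[(d)] $D$ extends to a $\tau$-trivial $\bbQ$-divisor on $X$.
\end{enumerate}
\end{Th}

This statement does not rely on Grothendieck's duality. Recall now that $\lan\ ,\ \ran_{\Gr}$ is perfect when $k$ is perfect: see \cite{Su}, and \cite{Be} for the part prime to the characteristic of $k$. This yields the following consequence.

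\begin{Cor}\label{exact}
Assume $R$ complete and $k$ algebraically closed.
\begin{enumerate}
\item Let $X$ be an admissible model, for example a proper normal semi-factorial one. Let $E(X)\subseteq A_K'(K)$ be the group of classes of divisors which extend to $\tau$-trivial $\bbQ$-divisors on $X$. Then $E(X)$ contains $(A')^0(R)$, and
$$E(X)/(A')^0(R)\simeq\Hom(\Phi_A/H(X),\bbQ/\bbZ),\quad A_K'(K)/E(X)\simeq\Hom(H(X),\bbQ/\bbZ).$$
In particular, $E(X)=(A')^0(R)$ if and only if $H(X)=\Phi_A$.
\item A cycle $c\in Z_0^0(X_K)$ pairs integrally with all $D\in\Div^0(X_K)$ disjoint from it if and only if $\alb(c)\in A^0(R)$.
\item The values of N\'eron's pairing on $Z_0^0(X_K)\times\Div^0(X_K)$ generate exactly $\frac1N\bbZ$, where $N$ is the exponent of $H(X_K)$.
\end{enumerate}
\end{Cor}

Assertion 3 sharpens the bound of \cite{P2} 2.4. If $X_K=A_K$ and $X$ contains $A$ as an open subscheme, the sections of $A$ over $\breve R$ show that $H(X)=\Phi_A$. We then recover \cite{P2} 3.4 and 3.9. Moreover, the equivalence of (a) and (c) describes the kernel of Grothendieck's pairing in $\Phi_{A'}$ over every residue field. The proof of (b)$\Rightarrow$(a) below adapts that of \cite{P2} 3.6.

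\begin{proof}[Proof of Theorem \ref{dual}]
Fix a N\'eron extension $\ov D+\sum q_i\Gamma_i$. By uniqueness, (a) says that there is $t\in\bbQ$ with $e_i(q_i-tm_i)\in\bbZ$ for all $i$. So we may assume $R=\breve R$ when comparing (a), (b) and (c).

Let $\delta=\gcd_i(m_ie_i)$, and consider the linear forms
$$b(r)=\frac1\delta\sum_im_ie_ir_i,\qquad q(r)=\sum_iq_ie_ir_i$$
on $\bbZ^\nu$. The form $b$ maps onto $\bbZ$. By Lemma \ref{multi}, the vectors $\mu(c)$ for $c\in Z_0^0(U)$ are exactly the $(e_ir_i)_i$ with $b(r)=0$. This remains true if $c$ is required to avoid $D$. Since $(\ov c.\ov D)$ is an integer, (b) is equivalent to $q(\ker b)\subseteq\bbZ$. So is (c), by Theorem \ref{inter}.1.

Choose $r^0$ with $b(r^0)=1$, so that $\bbZ^\nu=\ker b\oplus\bbZ r^0$. If $q$ is integral on $\ker b$, then $q-q(r^0)b$ is integral on $\bbZ^\nu$. This is (a), with $t=q(r^0)/\delta$. The converse is clear.

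Suppose finally that $X$ is admissible and that all $e_i$ are $1$. By Theorem \ref{inter}.2, an extension as in (d) is a N\'eron extension, so (a) holds. Conversely, every N\'eron extension has the form $\frac1n\Delta+tX_k$ with $\Delta\in\Div^\tau(X)$. If its coefficients are integers, it is a $\tau$-trivial $\bbQ$-divisor.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
The Brauer group of $K$ vanishes, so every $a'\in A_K'(K)$ is the class of an invertible sheaf $\cL$. By Theorem \ref{dual}, $E(X)$ is the inverse image of $H(X)^\perp\subseteq\Phi_{A'}$. Perfectness gives 1.

Next, $\cL$ is represented by a divisor avoiding any given finite set of closed points. To see this, take the morphism $f$ from the proof of Theorem \ref{inter} and an ample sheaf $\cH$ on $A_K$. Over $\ov K$, $f$ is a translate of $mf_y$. So $f^*\cH$ is the pull-back by $f_y$ of an ample sheaf, while $\cL$ is the pull-back of $\cP_{a'}$. Hence $f^*\cH^{\otimes t}$ and $\cL\otimes f^*\cH^{\otimes t}$ are globally generated for large $t$. As $K$ is infinite, they have sections which vanish nowhere on the given set.

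Theorem \ref{cong} and perfectness now give 2, and they give 3 modulo $\bbZ$. It remains to obtain the value $1$. Take distinct closed points $x,y$ in an affine open subset, and coprime integers $n_x,n_y$ such that $c=n_x[x]+n_y[y]$ has degree zero. A function $g$ can be given arbitrary nonzero values at $x$ and $y$, and
$$\lan c\ ,\ \mathrm{div}(g)\ran=n_x\,v(N_{K(x)/K}\,g(x))+n_y\,v(N_{K(y)/K}\,g(y)).$$
Finite extensions of $K$ are totally ramified, so these two valuations can be arbitrary integers.
\end{proof}

\begin{Rem}
The factors $e_i$ cannot be omitted. Over an imperfect residue field, Bosch and Lorenzini \cite{BL} construct curves with a rational point whose Jacobian has a degenerate pairing. On a proper regular model of such a curve, some class outside $(A')^0(R)$ satisfies (c). By Raynaud's theorem (\cite{BLR} 9.5/4), it does not satisfy (d).
\end{Rem}

\subsection{Every subgroup occurs}

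\textbf{In this subsection $R$ is complete and $k$ is algebraically closed.} If $X_K$ is a curve, every rational point of its Jacobian is the class of a divisor, so $H(X_K)=\Phi_A$. In higher dimension there is no restriction at all.

\begin{Th}\label{real}
Let $A_K$ be an abelian variety, $H$ a subgroup of $\Phi_A$, and $d\geq2$. There is a smooth projective geometrically connected $K$-scheme $X_K$ of dimension $d$, with a rational point and a proper regular model $X$, such that
$$\Pic^0_{X_K/K}=A_K'\qquad\text{and}\qquad H(X)=H(X_K)=H.$$
\end{Th}

By Corollary \ref{exact}, every group between $(A')^0(R)$ and $A_K'(K)$ is therefore of the form $E(X)$. Likewise, every divisor of the exponent of $\Phi_A$ is the exact denominator of N\'eron's pairing on some variety with Albanese variety $A_K$.

Failure of surjectivity of the Albanese map on $0$-cycles has been studied by Kai \cite{K} and Colliot-Th\'el\`ene \cite{CT}. Papikian and Rabinoff \cite{PR} found optimal elliptic quotients of Jacobians which are not surjective on component groups. Our proof borrows from the Godeaux--Serre construction \cite{Se} the idea of avoiding a bad locus of high codimension by a complete intersection. Here the bad locus lies in the special fiber.

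\begin{Lem}\label{cut}
Let $Y$ be a projective $R$-scheme. Assume that $Y_K$ is smooth and geometrically connected of dimension $m\geq2$, and that $\Pic^0_{Y_K/K}$ is smooth. Let $B\subseteq Y_k$ be closed of dimension at most $m-3$. Let $S\subseteq Y_K(K)$ be a finite set of points which specialize outside $B$. Then there is a smooth geometrically connected closed surface $X_K\subseteq Y_K$ containing $S$, whose closure misses $B$, and such that $\Pic^0_{Y_K/K}\ra\Pic^0_{X_K/K}$ is an isomorphism. It has a proper regular model mapping to $Y\setminus B$.
\end{Lem}

\begin{proof}
We argue by induction on $m$. If $m=2$, then $B$ is empty and we take $X_K=Y_K$.

Let $m\geq3$, and let $\cI$ be the ideal of the closure of $S$. For $t$ large, $\Lambda=H^0(Y,\cI(t))$ generates $\cI(t)$. Also, by Bertini's theorem, a general element of $\Lambda\otimes K$ defines a smooth hypersurface of $Y_K$: the linear system embeds $Y_K\setminus S$, and a general member has nonzero differential at each point of $S$. As $\cI$ is trivial along $B$ and $k$ is infinite, some $s_0\in\Lambda$ vanishes identically on no component of $B$. The same holds for all elements of $s_0+\pi\Lambda$, a set whose image in $\Lambda\otimes K$ is Zariski dense. So one of them has a zero scheme $W$ such that $W_K$ is a smooth hypersurface containing $S$, and $\dim(B\cap W)\leq m-4$.

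By Serre duality and Serre vanishing in a bounded family, we may also assume that
$$H^i(Y_{\ov K},\cL(-t))=0\quad\text{for }i\leq2\text{ and all algebraically trivial }\cL.$$
Restriction to $W_{\ov K}$ is then bijective on $H^0(\cL)$ and $H^1(\cL)$. In particular $W_K$ is geometrically connected. If $\cL$ becomes trivial on $W_{\ov K}$, it has a nonzero section, so it is trivial. Hence $\Pic^0_{Y_K/K}\ra\Pic^0_{W_K/K}$ is injective on geometric points and bijective on Lie algebras. Its source is an abelian variety. So its target is smooth of the same dimension, and the map is an isomorphism. Apply the induction hypothesis to $W$ and $B\cap W$.

Finally, the closure of $X_K$ is an integral separated excellent scheme of dimension $3$. By Cossart and Piltant (\cite{CP} 1.1), it has a proper desingularization which is an isomorphism above its regular locus. This is the required model.
\end{proof}

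\begin{proof}[Proof of Theorem \ref{real}]
Taking a product with $\bbP^{d-2}$ changes neither $\Pic^0$ nor $H$, so we may assume $d=2$. Choose $a_1',\ldots,a_r'\in A_K'(K)$ whose images generate $H^\perp$. Put $a_0'=0$ and $\cL_j=\cP_{a_j'}$.

\underline{The ambient space.}

By Theorem \ref{inter}.3, there are a projective normal model $\ov A$ of $A_K$, an integer $n\geq1$, and $\tau$-trivial extensions $\cN_j$ of the $\cL_j^{\otimes n}$, with $\cN_0=\cO$. Multiply each $\cN_j$ by a power of $\pi$ so that $\psi$ vanishes on its generators along the zero section. Let $x$ be a point of $A_K$ over a finite extension of $K$. Apply the formula established in the proof of Theorem \ref{inter}.2 to $[x]-[0]$. It shows that $\psi$ also vanishes on the generators of the lattice $x^*\cN_j\subset\cP(x,na_j')$.

Consider the bundles of rank one quotients
$$Y_K=\bbP\Big(\bigoplus_{j=0}^r\cL_j^{\oplus3}\Big)\ra A_K,\qquad Q=\bbP\Big(\bigoplus_{j=0}^r\cN_j^{\oplus3}\Big)\ra\ov A.$$
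Then $\Pic^0_{Y_K/K}=A_K'$. Let $z_{j\alpha}:\cL_j\ra\cO(1)$, for $\alpha=1,2,3$, be the coordinates on $Y_K$. Their $n$-th powers define a finite surjection $Y_K\ra Q_K$. Let $Y$ be the normalization of $Q$ in the function field of $Y_K$. It is finite over $Q$, and its generic fiber is $Y_K$. Let $B\subseteq Y_k$ be the inverse image of the locus in $Q_k$ where, for some $j$, the three coordinates of index $j$ vanish. Then $\dim B\leq\dim Y_K-3$.

\underline{Points specializing outside $B$.}

Let $L/K$ be finite, and let $y\in Y_K(L)$ lie above $x\in A_K(L)$. Choose a basis of $\cO(1)$ at $y$. Choose bases $\ell_j$ of the $L$-lines $\cP(x,a_j')$, with $\ell_0=1$. Put
$$\beta_j=\min_\alpha v(z_{j\alpha}(\ell_j))-\psi(\ell_j)\quad\in\bbQ\cup\{\infty\}.$$
A generator of $x^*\cN_j$ has the form $\lambda\ell_j^{\otimes n}$ with $v(\lambda)=-n\psi(\ell_j)$. So, in integral bases, the least valuation of a coordinate of index $j$ of the image of $y$ in $Q$ is $n\beta_j$. Hence $y$ specializes outside $B$ if and only if $\beta_0=\cdots=\beta_r$. In that case $\psi(\ell_j)\in v(L^\times)$, so \emph{each line $\cP(x,a_j')$ contains an $L$-rational vector on which $\psi$ vanishes.}

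Now let $a\in H$, and lift it to $x_a\in A_K(K)$, with $x_0=0$. By (\ref{psiGr}), we can choose $K$-rational $\ell_j\in\cP(x_a,a_j')$ with $\psi(\ell_j)=0$. The conditions $z_{j\alpha}(\ell_j)=1$ define a point $y_a\in Y_K(K)$ above $x_a$ which specializes outside $B$.

\underline{The surface.}

Apply Lemma \ref{cut} with $S=\{y_a:a\in H\}$. We obtain a surface $X_K$ with a proper regular model. The projection $f:X_K\ra A_K$ identifies $A_K'$ with $\Pic^0_{X_K/K}$ and sends $y_0$ to $0$, so $f=f_{y_0}$. The cycles $[y_a]-[y_0]$ show that $H\subseteq H(X_K)$.

Conversely, let $c\in Z_0^0(X_K)$ and fix $j$. Each point $y$ of $c$ specializes outside $B$. So the fiber of $f^*\cL_j$ at $y$ has a $K(y)$-rational vector with $\psi=0$. As $R$ is complete, all $K$-embeddings of $K(y)$ into $\ov K$ induce the same valuation, so $\psi$ also vanishes on the conjugates of this vector. By (\ref{sum}), the norms of these vectors give a nonzero $\ell\in(f^*\cL_j)(c)$ with $\psi_c(\ell)=0$. By (\ref{line}), $\lan\alb(c),a_j'\ran_{\Gr}=0$. Thus $H(X_K)\subseteq(H^\perp)^\perp$, which is $H$ by perfectness.
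\end{proof}

One may ask whether $(A')^0(R)$ is recovered in general when $\tau$-equivalence is replaced by algebraic equivalence. The same lemma shows that it is not.

\begin{Prop}\label{alg}
Suppose that $k$ has characteristic $p>0$ and that $v(p)\geq p-1$; this includes the case of equal characteristic. Let $A_K$ be an abelian variety, and let $a'\in A_K'(K)$ satisfy $pa'=0$. There is a smooth projective surface $X_K$, with a rational point and $\Pic^0_{X_K/K}=A_K'$, and a proper regular model $X$, such that $a'$ extends to an invertible sheaf which is trivial on $X_k$.
\end{Prop}

For example, on the Tate curve with parameter $\pi^p$, the class $a'$ of $\pi$ has order $p$ and is not in $(A')^0(R)$.

\begin{proof}
Put $\cL=\cP_{a'}$, so that the second law trivializes $\cL^{\otimes p}$. Let $Y_K=\bbP(\cO^{\oplus3}\oplus(\cL^{-1})^{\oplus3})$, with coordinates $w_\alpha$ and $z_\alpha$. The six sections $w_\alpha^p$ and $\pi^{-p}(z_\alpha^p-w_\alpha^p)$ define a finite surjection $Y_K\ra A_K\times\bbP^5$. Choose a projective model $\ov A$, and let $Y$ be the normalization of $\ov A\times\bbP^5$ in the function field of $Y_K$. Let $B\subseteq Y_k$ be the locus where the first three coordinates of $\bbP^5$ vanish. Apply Lemma \ref{cut}, taking for $S$ the point above $0$ where all $w_\alpha$ and $z_\alpha$ are $1$. We get $X_K$ and a proper regular model $X\ra Y\setminus B$.

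For $\alpha=1,2,3$, let $X_\alpha\subseteq X$ be the open set where the $\alpha$-th coordinate of $\bbP^5$ is invertible. These sets cover $X_k$. The section $t_\alpha=z_\alpha/w_\alpha$ of $\cL$ on $X_{\alpha,K}$ satisfies $t_\alpha^p\in1+\pi^p\cO(X_\alpha)$. Shrink $X_\alpha$, without changing its special fiber, so that $t_\alpha^p$ is invertible.

Write $t_\alpha/t_\beta=1+\pi s$. Then
$$s^p+\sum_{i=1}^{p-1}\binom pi\pi^{i-p}s^i=\frac{(1+\pi s)^p-1}{\pi^p}\ \in\ \cO(X_\alpha\cap X_\beta).$$
The coefficients on the left lie in $R$, because $v(p)\geq p-1$. So $s$ is regular on the normal scheme $X_\alpha\cap X_\beta$. The $t_\alpha$ therefore generate an invertible extension of $\cL|_{X_K}$ whose transition functions are $1$ modulo $\pi$.
\end{proof}

\section{A calculation with intersection matrices}\label{s4}

Let $R$ be arbitrary again. Let $X$ be a projective regular model of $X_K$, with an ample sheaf $\cH$. For a divisor $\Delta$ on $X$, put
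$$\rho(\Delta)=\big((\Delta\cdot\cH^{d-1}\cdot\Gamma_i)\big)_i\in\bbZ^\nu,$$
where degrees are taken over $k$. Let $M$ be the symmetric matrix with columns $\rho(\Gamma_j)$. Its off-diagonal entries are nonnegative, and positive exactly when the two components meet. Since $X_k$ is connected and principal, the kernel of $M$ over $\bbQ$ is spanned by $(m_i)$ (\cite{BLR} 9.5/10).

So a vector $T\in\bbZ^\nu$ defines an element of the torsion subgroup $\Phi_M$ of the cokernel of $M$ exactly when $\sum m_iT_i=0$. Following \cite{BL}, this group carries the pairing
$$\lan T\ ,\ T'\ran_M={}^tT\,S'\mod\bbZ,\qquad\text{where }S'\in\bbQ^\nu\text{ and }MS'=T'.$$

\begin{Th}\label{matrix}
For all $c\in Z_0^0(X_K)$ and $D\in\Div^0(X_K)$, the vectors $\mu(c)$ and $\rho(\ov D)$ define elements of $\Phi_M$, and
$$\lan\alb(c)\ ,\ (D)\ran_{\Gr}=\lan\mu(c)\ ,\ \rho(\ov D)\ran_M.$$
\end{Th}

For a curve, proper regular models are projective, the sheaf $\cH$ plays no role, and $\mu(c)=\rho(\ov c)$. We obtain the answer to the question of \cite{BL} 4.9.

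\begin{Cor}\label{jac}
Let $X$ be a proper regular model of a smooth projective geometrically connected curve $X_K$ of any index. Identify the Jacobian $J_K$ with its dual by the opposite of the canonical principal polarization. Then for all divisors $D,D'$ of degree zero on $X_K$,
$$\lan(D)\ ,\ (D')\ran_{\Gr}=\lan\rho(\ov D)\ ,\ \rho(\ov{D'})\ran_M.$$
If $R$ is complete and $k$ is algebraically closed, Raynaud's isomorphism $\Phi_J\simeq\Phi_M$ therefore transforms Grothendieck's pairing into $\lan\ ,\ \ran_M$.
\end{Cor}

\begin{proof}[Proof of Theorem \ref{matrix}]
We have $\sum m_i\mu_i(c)=\deg c=0$. As $X$ is admissible, $D$ has a N\'eron extension $\ov D+\sum q_i\Gamma_i$ of which a multiple is $\tau$-trivial. With $q=(q_i)$, this gives $\rho(\ov D)=M(-q)$. Hence, modulo $\bbZ$,
$$\lan\mu(c)\ ,\ \rho(\ov D)\ran_M=-\sum_iq_i\mu_i(c)=\lan\alb(c)\ ,\ (D)\ran_{\Gr},$$
where the last equality is Theorem \ref{inter}.1.
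\end{proof}

\begin{proof}[Proof of Corollary \ref{jac}]
Here $A_K'=J_K$. Identify $A_K$ with $J_K$ so that $f_y$ becomes the Abel--Jacobi map $x\mapsto([x]-[y])$; then $\alb(D)=(D)$. The dual of $J_K$ is thereby identified with $A_K'=J_K$ through $f_y^*$. Classically, the inverse of $f_y^*$ is the opposite of the canonical polarization (compare \cite{P2} 4.5). So the formula is Theorem \ref{matrix}.

If $R$ is complete and $k$ is algebraically closed, every element of $\Phi_J$ comes from a divisor $D$ of degree zero. Raynaud's isomorphism sends it to the class of $\rho(\ov D)$ (\cite{BLR} 9.6/1). This proves the last assertion.
\end{proof}

\end{document}
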